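\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{RHP}{RH Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{Wigner-type matrices with external source\\ and the $\alpha$-deformed Pearcey process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

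\begin{abstract}
We consider a complex Hermitian Wigner-type matrix $H$ of dimension $N$ whose law is reweighted by $|\det H|^\alpha$, $\alpha>-1$. When the origin lies within $O(N^{-3/4})$ of a cusp of the self-consistent density, we prove that the eigenvalues near the origin converge to a determinantal process that depends only on $\alpha$ and two real parameters. If the origin is the centre of the cusp, the limit is the $\alpha$-deformed Pearcey process, which Wang and Xu discovered in a quartic matrix model and related to the Boussinesq equation. This proves their universality conjecture for matrices with independent entries, and extends it to general variance profiles, general diagonal sources and off-centre singularities. The proof combines a $2\times2$ Riemann--Hilbert problem for the weighted Gaussian ensemble with arbitrary source, a probabilistic vanishing lemma, and a local law proved directly under the weighted measure.
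\end{abstract}

\tableofcontents

\section{Introduction}

Let $H=A+W$ be an $N\times N$ complex Hermitian matrix of Wigner type: the external source $A=\diag(a_1,\dots,a_N)$ is deterministic, and the entries $w_{ij}$, $i\le j$, of $W$ are independent and centred. We study its eigenvalues $\lambda_1,\dots,\lambda_N$ under the probability measure
\begin{equation}\label{eq:model}
 d\PP_\alpha=\frac{|\det H|^\alpha}{\E|\det H|^\alpha}\,d\PP,\qquad \alpha>-1,
\end{equation}
which places a root singularity of Fisher--Hartwig type at the origin.

For $\alpha=0$, the statistics at a cubic root cusp of the density are well understood. The Pearcey kernel was found in the Gaussian case by Br\'ezin and Hikami \cite{BH98}; see also \cite{TW,BK,CP}. Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS20} proved its universality for Wigner-type matrices. Cusp universality was extended to real symmetric matrices in \cite{CEKS} and to correlated entries in \cite{EHR}.

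A root singularity changes the universality class. In unitary invariant ensembles it turns the sine kernel into a Bessel kernel \cite{KV}, and the Airy kernel into a Painlev\'e XXXIV kernel \cite{IKO}. The counterpart at a cusp was found by Wang and Xu \cite{WX}. For an even quartic potential and a source with two opposite eigenvalues of equal multiplicity, they obtained a kernel $K^{(\mathrm{Pe},\alpha)}$ built from a $3\times3$ Riemann--Hilbert (RH) problem for the Boussinesq equation. In \cite[Section 1.4]{WX} they conjectured that the same kernel governs \eqref{eq:model} for Wigner matrices with such a source. To our knowledge the conjecture has been open for every $\alpha\ne0$.

Neither of the existing approaches applies to it directly. The method of \cite{WX} needs an explicit eigenvalue density and the symmetry $x\mapsto-x$. The method of \cite{EKS20} needs independent entries, and the weight destroys independence. Nor is the weight a bounded perturbation: the local law at the cusp controls $\log|\det H|$ only up to $N^\epsilon$, outside events of polynomially small probability. In this paper we prove the conjecture, at the cusps of general Wigner-type matrices.

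\subsection{Statement of main results}

Put $s_{ij}=\E|w_{ij}|^2$ and $S=(s_{ij})$. We write $\av u=N^{-1}\sum_j u_j$ for vectors, $\av M=N^{-1}\Tr M$ for matrices, and $\HH$ for the upper half-plane. The equation
\begin{equation}\label{eq:dyson}
 -1/m_j=z-a_j+(Sm)_j,\qquad z\in\HH,
\end{equation}
has a unique solution $m(z)\in\HH^N$, and $\av m$ is the Stieltjes transform of a probability measure $\rho$, the self-consistent density \cite{AEK}. For $\tau,\nu\in\R$ and $x\in\HH$, let $Z(x)$ be the unique root in $\HH$ of
\begin{equation}\label{eq:cubic}
 -Z^3+\tau Z+\nu=x,
\end{equation}
extended continuously to real $x$. Constants $c,C>0$ never depend on $N$. We make three assumptions.

\begin{itemize}
\item[(A)] $|a_j|\le C$, and $\E|\sqrt Nw_{ij}|^p\le C_p$ for every $p$. The variance of $\sqrt Nw_{ii}$ is at least $c$, and for $i<j$ the covariance matrix of $\sqrt N(\Re w_{ij},\Im w_{ij})$ is at least $cI$. If $\alpha<0$, the variables $\sqrt Nw_{ij}$ also have densities bounded by $C$ (on $\R$ if $i=j$, on $\C$ if $i<j$).
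\item[(B)] $\|m(z)\|_\infty\le C$ for $z\in\HH$ with $|\Re z|\le c$.
\item[(C)] There are $\tau,\nu\in\R$ and $L=L_N\asymp N^{3/4}$ such that $\frac NL\,\pi\rho(x/L)\to\Im Z(x)$ for every $x\in\R$.
\end{itemize}

Apart from the condition on densities, (A) and (B) are the hypotheses of \cite{EKS20}. Some such condition is needed for $\alpha<0$, since a matrix with discrete entries can be singular with positive probability. By Lemma~\ref{lem:stab} below, $\rho$ has a continuous density near $0$. The functions $\Im Z$ in (C) are the universal shapes of a cusp ($\tau=0$), a small gap ($\tau>0$) and a small minimum ($\tau<0$) found in \cite{AEK}, centred at $\nu$.

\begin{thm}\label{thm:main}
Let $\alpha>-1$ and assume (A), (B) and (C). Then $0<\E|\det H|^\alpha<\infty$ for large $N$. Under $\PP_\alpha$, the point process $\{L\lambda_j\}$ converges in distribution to the determinantal process with the kernel $K_{\alpha,\tau,\nu}$ defined in Section~\ref{sec:model}.
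\end{thm}

The conjecture of Wang and Xu is the following special case.

\begin{cor}\label{cor:WX}
Let $X=X_0+\diag(a,\dots,a,-a,\dots,-a)$ have dimension $N=2n$, each sign occurring $n$ times. Suppose that the entries of $X_0$ on and above the diagonal are independent and centred with variance $1$, that $W=X_0/\sqrt N$ satisfies (A), and that $a-\sqrt{2n}\to\tau/2$. Under the law weighted by $|\det X|^\alpha$, the eigenvalues of $(2n)^{1/4}X$ converge in distribution to the determinantal process with kernel $K^{(\mathrm{Pe},\alpha)}(\cdot,\cdot;\tau)$.
\end{cor}

We prove convergence in distribution, with no rate, and only in the complex Hermitian class. The optimal local law at the cusp, which is the main ingredient of \cite{EKS20}, is not used.

\subsection{Model Riemann--Hilbert problem}\label{sec:model}

Let
\begin{equation}\label{eq:Phi}
 \Phi(z)=\exp(-z^4/4+\tau z^2/2+\nu z).
\end{equation}
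Let $\Sigma$ be the boundary of the two \emph{horizontal sectors} $|\arg(\pm z)|\le\pi/6$, oriented so that they lie on its left. All powers are principal.

\begin{RHP}\label{rhp}
Given $n\in\{0,1\}$ and an entire function $\varphi$, find a pair $F=(f,g)$ of entire functions such that $(f+g-\varphi)/\Phi$ is entire and, as $z\to\infty$,
\begin{enumerate}
\item[(1)] $f=O(|z|^{-\alpha-n})$ for $\Re z\le0$, and $g=O(|z|^{-\alpha-n})$ for $\Re z\ge0$;
\item[(2)] $(f+e^{\pm\alpha\pi i}g)/\Phi=O(|z|^{\alpha-n})$ for $\pi/6\le\pm\arg z\le5\pi/6$;
\item[(3)] $(f+g-\varphi)/\Phi=O(|z|^{\alpha-n})$ in the horizontal sectors.
\end{enumerate}
\end{RHP}

We write $\cS(\Phi)$ for the space of solutions with $(n,\varphi)=(0,0)$. The case $(n,\varphi)=(1,e^{yz})$ is called the problem \emph{with source $y$}. The usual form of the problem, with triangular jumps on six rays, is given in \eqref{eq:T}.

Put $[F,\tilde F]=f\tilde g-g\tilde f$. For $F_j=(f_j,g_j)\in\cS(\Phi)$, let $h_j=g_j$ in the right horizontal sector and $h_j=-f_j$ in the left one, and set
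\begin{equation}\label{eq:UC}
 U_j=f_j+e^{\alpha\pi i}g_j,\qquad \cC_j(z;y)=\frac1{2\pi i}\int_\Sigma\frac{e^{yu}h_j(u)}{\Phi(u)}\,\frac{du}{z-u}.
\end{equation}
For $x\in\HH$ and $y\in\C$ define
\begin{equation}\label{eq:k}
 k_{F_1,F_2}(x,y)=\frac{x^{-\alpha}}{2\pi i}\int_{-i\infty}^{i\infty}\big(U_1(z)\cC_2(z;y)-U_2(z)\cC_1(z;y)\big)e^{-xz}\,dz .
\end{equation}

\begin{thm}\label{thm:solv}
For all $\alpha>-1$ and $\tau,\nu\in\R$, the space $\cS(\Phi)$ is two-dimensional and has a basis with $[F_1,F_2]=\Phi$. The function $k=k_{F_1,F_2}$ is the same for all such bases and extends to an entire function on $\C^2$. Moreover
\[ K_{\alpha,\tau,\nu}(x,y):=|x|^\alpha k(x,y) \]
is the correlation kernel of a point process on $\R$.
\end{thm}

\subsection{Alternative representation and specializations}

For $\alpha=0$ we have $F_2=(-1,1)$ and $U_1=\Phi$, so \eqref{eq:k} is the double contour integral for the Pearcey kernel. For $\nu=0$ we recover the kernel of \cite{WX}.

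\begin{prop}\label{prop:WX}
If $\nu=0$, then $K^{(\mathrm{Pe},\alpha)}(y,x;\tau)=y^\alpha k(x,y)$ for $x,y>0$.
\end{prop}

On the whole line, $K^{(\mathrm{Pe},\alpha)}(y,x;\tau)$ is understood as $|y|^\alpha$ times an entire function, which is the form of the finite-size kernels in \cite{WX}. It therefore has the same correlation functions as $K_{\alpha,\tau,0}$.

We also solve the Gaussian case for an arbitrary source. Let $v>0$, $\mu\in\R$ and $\beta_j\in\R\setminus\{0\}$, all depending on $N$. Consider $N$ points with density proportional to
\begin{equation}\label{eq:gauss}
 \Delta(x)\,\frac{\det(e^{\beta_jx_i})_{i,j=1}^N}{\Delta(\beta)}\prod_{i=1}^N|x_i|^\alpha e^{-(x_i-\mu)^2/(2v)},
\end{equation}
where $\Delta$ is the Vandermonde determinant and coinciding $\beta_j$ are treated by continuity. This is a biorthogonal ensemble \cite{Bor}. Its kernel is $|x|^\alpha k_N(x,y)$, where $k_N$ is entire, $e^{(x-\mu)^2/(2v)}k_N(x,y)$ is a polynomial in $x$ of degree less than $N$, and
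\begin{equation}\label{eq:repro}
 \int_\R|x|^\alpha k_N(x,y)e^{zx}\,dx-e^{zy}\quad\text{is divisible by}\quad \Phi_N(z):=e^{\mu z+vz^2/2}\prod_{j=1}^N\Big(1-\frac z{\beta_j}\Big).
\end{equation}

\begin{thm}\label{thm:gauss}
If $\Phi_N\to\Phi$ locally uniformly on $\C$, then $k_N\to k$ locally uniformly on $\C^2$.
\end{thm}

\subsection{Relation to other work}

The plan of inserting a Gaussian component, treating it exactly and removing it by moment matching comes from Johansson \cite{Joh} and from Tao and Vu \cite{TV}; see \cite{EY,EKS20}. Logarithms of Wigner determinants are studied in \cite{BLZ}, and fractional moments of non-Hermitian determinants in \cite{CL}.

For even integers $\alpha$, a duality expresses $\E|\det H|^\alpha$ in the Gaussian case as an $\alpha\times\alpha$ matrix integral \cite{BH00,For}. RH problem~\ref{rhp} can be viewed as a continuation of that duality to real $\alpha$. Laplace transforms relating RH problems of different sizes appear in \cite{LW}.

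The vanishing lemma of \cite{WX} uses the reflection symmetry, which is lost for $\nu\ne0$. Ours uses instead the positivity of the moments of a counting variable.

\subsection{Organization of the paper}

Section~\ref{sec:RH} relates \eqref{eq:gauss} to RH problem~\ref{rhp}, and Section~\ref{sec:asy} proves Theorems~\ref{thm:solv} and~\ref{thm:gauss}. Section~\ref{sec:res} contains the resolvent estimates under weighted measures. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Proposition~\ref{prop:WX} and Corollary~\ref{cor:WX} in Section~\ref{sec:id}.

\section{Riemann--Hilbert problems}\label{sec:RH}

In this section $\Phi$ may be either \eqref{eq:Phi} or $\Phi_N$. In both cases $\Phi$ decays at least like a Gaussian on $i\R$, and so does $1/\Phi$ on $\Sigma$. To $F\in\cS(\Phi)$ we attach the vector
\begin{equation}\label{eq:T}
 T=\begin{cases}
 \big(z^{-\alpha}(f+g)/\Phi,\ z^\alpha g\big),&|\arg z|<\pi/6,\\
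 \big(z^{-\alpha}(f+e^{\pm\alpha\pi i}g)/\Phi,\ z^\alpha g\big),&\pi/6<\pm\arg z<\pi/2,\\
 \big((-z)^{-\alpha}(e^{\mp\alpha\pi i}f+g)/\Phi,\ -(-z)^\alpha f\big),&\pi/2<\pm\arg z<5\pi/6,\\
 \big((-z)^{-\alpha}(f+g)/\Phi,\ -(-z)^\alpha f\big),&|\arg(-z)|<\pi/6.
 \end{cases}
\end{equation}
Conditions (1)--(3) say that $T$ is bounded at infinity. Across each ray of $\Sigma$ only $T_1$ jumps, by a constant times $(\pm z)^{-2\alpha}\Phi^{-1}T_2$. Across each imaginary half-axis only $T_2$ jumps, by a constant times $z^{2\alpha}\Phi T_1$.

For $F,\tilde F\in\cS(\Phi)$, the function $[F,\tilde F]/\Phi=\tilde g(f+g)/\Phi-g(\tilde f+\tilde g)/\Phi$ is entire. It equals $T_1\tilde T_2-T_2\tilde T_1$ in every sector. By Liouville's theorem,
\begin{equation}\label{eq:const}
 [F,\tilde F]/\Phi\quad\text{is constant.}
\end{equation}

The \emph{transform} of an entire function $p$ that decays superexponentially in horizontal strips is the pair
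\[ f(z)=\int_0^\infty|x|^\alpha p(x)e^{zx}dx,\qquad g(z)=\int_{-\infty}^0|x|^\alpha p(x)e^{zx}dx. \]
It satisfies
\begin{equation}\label{eq:shift}
 (f+e^{\pm\alpha\pi i}g)(z)=\int_{\R\pm i0}x^\alpha p(x)e^{zx}dx.
\end{equation}

\begin{lemma}\label{lem:rep}
Let $F_1,F_2\in\cS(\Phi)$ and $[F_1,F_2]=D\Phi$. If the transform $F$ of $p$ solves the problem with source $y$, then $Dp(x)=k_{F_1,F_2}(x,y)$ for $x\in\HH$.
\end{lemma}

\begin{proof}
Let $\varphi=e^{yz}$. Consider the function equal to $([F,F_j]-\varphi h_j)/\Phi$ in the horizontal sectors and to $[F,F_j]/\Phi$ elsewhere. In the right and left sectors it equals, respectively,
\[ g_j\frac{f+g-\varphi}\Phi-g\frac{f_j+g_j}\Phi\qquad\text{and}\qquad f\frac{f_j+g_j}\Phi-f_j\frac{f+g-\varphi}\Phi . \]
So it is analytic there and is $O(1/z)$. By (1) and (2) it is also $O(1/z)$ in the other two sectors. Its jump on $\Sigma$ is $-\varphi h_j/\Phi$, hence it equals $\cC_j(z;y)$. Cramer's rule now gives $DF=\cC_2F_1-\cC_1F_2$ on $i\R\setminus\{0\}$. Move the line in \eqref{eq:shift} up to height $\Im x$ and invert the Fourier transform to obtain \eqref{eq:k}.
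\end{proof}

\begin{lemma}\label{lem:finite}
The transform of $k_N(\cdot,y)$ solves the problem with source $y$ for $\Phi_N$. Moreover $\dim\cS(\Phi_N)\ge2$.
\end{lemma}

\begin{proof}
Let $F^{(d)}=(f,g)$ be the transform of $x^de^{-(x-\mu)^2/(2v)}$. Rotating the half-lines of integration by $\pm\pi/8$ shows that (1) holds with $n=1$. Moving the line in \eqref{eq:shift} through $\mu+vz$ gives
\[ (f+e^{\pm\alpha\pi i}g)/\Phi_N=O(|z|^{\alpha+d-N}),\qquad \pm\Im z\ge0. \]
In the horizontal sectors $\Phi_N$ grows like a Gaussian. There the same bound follows for $(f+g-\varphi)/\Phi_N$ from (1), with $\varphi=0$ or $\varphi=e^{yz}$. Together with \eqref{eq:repro}, this proves the first claim.

The pairs $F^{(0)},\dots,F^{(N)}$ and $zF^{(0)}$ satisfy (1)--(3) with $(n,\varphi)=(0,0)$. They are linearly independent, because the second component of $zF^{(0)}$ has exact order $z^{-\alpha}$ as $z\to+\infty$. Divisibility of $f+g$ by $\Phi_N$ imposes $N$ linear conditions on this $(N+2)$-dimensional space.
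\end{proof}

\section{Proof of Theorems \ref{thm:solv} and \ref{thm:gauss}}\label{sec:asy}

Assume that $\Phi_N\to\Phi$ locally uniformly. Such sequences exist for all $\tau,\nu$: for even $N$, take $\mu=\nu$, $v=\sqrt N+\tau$, and $\beta_j=\pm N^{1/4}$ with equal multiplicities.

\subsection{Compactness}

Since $\Phi$ has no zeros, $\beta_*:=\min|\beta_j|\to\infty$. We have
\[ \frac{\Phi_N'}{\Phi_N}(z)=\nu_N+\tau_Nz-z^2\sum_j\beta_j^{-3}-z^3\sum_j\frac{\beta_j^{-4}}{1-z/\beta_j}, \]
where $\nu_N\to\nu$, $\tau_N\to\tau$, $\sum\beta_j^{-3}\to0$ and $\sum\beta_j^{-4}\to1$. The six rays of $\Sigma\cup i\R$ are the rays $z=re^{i\theta}$ with $\cos3\theta=0$. On them
\[ \frac d{dr}\log|\Phi_N|=O(1+r)-r^3\cos4\theta\sum_j\frac{\beta_j^{-4}}{|1-z/\beta_j|^2}. \]
The last sum is at least $c(1+r/\beta_*)^{-2}$, and $\cos4\theta$ equals $1$ on $i\R$ and $-1/2$ on $\Sigma$. For large $N$ this gives
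\begin{equation}\label{eq:decay}
 |\Phi_N|\le Ce^{-|z|^2}\ \text{ on } i\R,\qquad |\Phi_N|^{-1}\le Ce^{-|z|^2}\ \text{ on }\Sigma.
\end{equation}
In sectors away from the real axis, $|\Phi_N'/\Phi_N|\le C(1+|z|^3)$. Hence \eqref{eq:decay} persists, for $|z|\ge2$, within distance $|z|^{-3}$ of the rays.

\begin{lemma}\label{lem:comp}
There are $R$ and $C$ such that $\sup_{|z|\ge R}|T|\le C\max_{|z|=R}|F|$ for all large $N$ and all $F\in\cS(\Phi_N)$.
\end{lemma}

\begin{proof}
In the neighbourhood of a ray just described, the two analytic continuations of $T$ differ by a relative amount $O(|z|^{2|\alpha|}e^{-|z|^2})$. Interpolate between them with a cutoff whose gradient is $O(|z|^3)$. For large $|z|$ this gives a smooth $\tilde T$ with $|\tilde T|\asymp|T|$ and $|\bar\partial\tilde T|\le Ce^{-|z|^2/2}|\tilde T|$.

Let $M=\sup_{|z|\ge R}|\tilde T|$, which is finite. For large $R$, the Cauchy transform of $1_{|z|>R}\,\bar\partial\tilde T$ is bounded by $M/4$. After subtracting it from $\tilde T$ we have a bounded analytic function on $|z|>R$. The maximum principle gives $M\le\max_{|z|=R}|\tilde T|+M/2$. Finally, $1/\Phi_N$ is uniformly bounded on $|z|=R$.
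\end{proof}

By Lemma~\ref{lem:finite}, we can choose $F_1^N,F_2^N\in\cS(\Phi_N)$ orthonormal in $L^2(|z|<2R)$, with $[F_1^N,F_2^N]=D_N\Phi_N$ and $D_N\ge0$. By Lemma~\ref{lem:comp} and \eqref{eq:T}, they are locally uniformly bounded on $\C$ and satisfy (1)--(3) uniformly in $N$. Every subsequence therefore has a further subsequence along which $F_j^N\to F_j\in\cS(\Phi)$ locally uniformly and $D_N\to D$. The limits are orthonormal, and $[F_1,F_2]=D\Phi$.

By Lemma~\ref{lem:rep}, $D_Nk_N=k_{F_1^N,F_2^N}$. The functions $U_j^N$ decay like a Gaussian on the upper imaginary axis and are polynomially bounded on the lower one, uniformly in $N$. So \eqref{eq:decay} and dominated convergence give $D_Nk_N\to k_{F_1,F_2}$ on $\HH\times\C$. They also give $|D_Nk_N(x,y)|\le C|\Im x|^{-q}$ for bounded $x,y$ and some integer $q$; the bound for $\Im x<0$ follows by conjugation.

Apply the maximum principle to $(x^2-r^2)^qD_Nk_N$ on $|x|\le r$. It shows that $D_Nk_N$ is locally bounded on $\C^2$. Thus $\hat k:=k_{F_1,F_2}$ is entire, and
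\begin{equation}\label{eq:conv}
 D_Nk_N\to\hat k\quad\text{locally uniformly on }\C^2 .
\end{equation}

\subsection{Vanishing lemma}

\begin{lemma}\label{lem:van}
$D\ne0$.
\end{lemma}

\begin{proof}
We first show that $\hat k\not\equiv0$. Otherwise $U_1\cC_2=U_2\cC_1$ on $i\R\setminus\{0\}$ for all $y$, by uniqueness for the Fourier transform. Applying $z-\partial_y$ gives
\[ U_1(z)q_2(y)=U_2(z)q_1(y),\qquad q_j(y)=\frac1{2\pi i}\int_\Sigma\frac{e^{yu}h_j(u)}{\Phi(u)}du. \]
If $q_1,q_2$ are linearly independent, then $U_1=U_2=0$. By (1), each $g_j$ is then $O(|z|^{-\alpha})$ in the whole plane, hence constant. This makes $F_1$ and $F_2$ proportional, which is false.

So some nonzero $F\in\cS(\Phi)$ has $q\equiv0$. The corresponding Cauchy integral then satisfies $\cC(z;y)=e^{yz}\cC(z;0)$. At distance at least $1$ from $\Sigma$ we have $|\cC(z;y)|\le Ce^{C|y|^{4/3}}$. Choosing $y$ so that $yz$ is a small positive multiple of $|z|^4$ gives $|\cC(z;0)|\le Ce^{-c|z|^4}$. The components of $\C\setminus\Sigma$ have opening at least $\pi/3>\pi/4$, so $\cC(\cdot;0)\equiv0$ by the Phragm\'en--Lindel\"of principle. Its jump vanishes too, and hence $F=0$. This contradiction shows that $\hat k\not\equiv0$.

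Now suppose that $D=0$. Let $\mathcal N$ be the number of points of \eqref{eq:gauss} in $I=[1,2]$. By \eqref{eq:conv} and the determinantal formula for factorial moments,
\[ \E(D_N\mathcal N)^n\to M_n:=\int_{I^n}\det\big(\hat k(x_i,x_j)\big)_{i,j=1}^n\prod_i x_i^\alpha\,dx . \]
Here factorial and ordinary moments have the same limits, because $D_N\to0$. The integrands are nonnegative, being limits of nonnegative functions. By Jensen's inequality, $M_n^{1/n}$ is nondecreasing in $n$.

On the other hand, replace the rows of the determinant by divided differences in the first variable. Since $\hat k$ is entire, the divided difference of order $i$ is $O(2^{-i})$, and $|\Delta(x)|\le1$ on $I^n$. Therefore $M_n\le n!\,C^n2^{-n(n-1)/2}$, and $M_n^{1/n}\to0$.

It follows that $M_1=M_2=0$. So $\hat k(x,x)=0$ on $I$, and then $\hat k(x,y)\hat k(y,x)=0$ on $I^2$. By analyticity $\hat k\equiv0$, a contradiction.
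\end{proof}

Since $D\ne0$, \eqref{eq:const} and Cramer's rule show that $F_1,F_2$ span $\cS(\Phi)$. The expression \eqref{eq:k} is bilinear and alternating in $(F_1,F_2)$, so $k=\hat k/D$ depends neither on the basis nor on the subsequence. Hence $k_N\to k$. By Hadamard's inequality the Fredholm series for the Laplace functionals converge, and $|x|^\alpha k$ is the kernel of the limiting point process. Theorems~\ref{thm:solv} and~\ref{thm:gauss} are proved.

\section{Resolvent estimates under weighted measures}\label{sec:res}

This section uses (A) without the condition on densities, together with (B) and (C). The estimates depend on the law of $W$ only through $S$ and the constants in the assumptions. We write $G(z)=(H-z)^{-1}$. We let $H^{(k)}$ be the minor without row and column $k$, and $x_k$ the $k$th column of $H$ without its diagonal entry.

\subsection{Stability of the self-consistent equation}

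The following is a form of the bulk stability estimate of \cite{AEK}. We include a proof because we do not assume that $u$ is already close to $m$.

\begin{lemma}\label{lem:stab}
Let $|\Re z|\le c$ and $0<\Im z\le1$. Suppose that $u\in\HH^N$ satisfies $\|u\|_\infty\le K$ and $-1/u_j=z-a_j+(Su)_j+d_j$. If $\|d\|_\infty\le c_K\av{\Im u}^3$, then
\[ \|u-m(z)\|_\infty\le C_K\|d\|_\infty/\av{\Im u}^2. \]
In particular, $m$ is uniformly $1/3$-H\"older in the norm $\|\cdot\|_\infty$ near $0$, up to the real axis.
\end{lemma}

\begin{proof}
Put $p=\Im m$, $q=\Im u$, $\varrho=\av q$ and $\psi=\|d\|_\infty$. The equations give $|m_j|\asymp|u_j|\asymp1$. Taking their imaginary parts and using $s_{ij}\asymp1/N$, we get
\begin{equation}\label{eq:im}
 p_j\asymp\av p,\quad q_j\asymp\varrho,\quad |m_j|^2\le\frac{p_j}{(Sp)_j},\quad |u_j|^2\le\Big(1+\frac{C\psi}\varrho\Big)\frac{q_j}{(Sq)_j}.
\end{equation}
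The difference $\delta u=u-m$, which we may assume nonzero, satisfies
\begin{equation}\label{eq:diff}
 \delta u_j=u_jm_j\big((S\,\delta u)_j+d_j\big).
\end{equation}
Write $\delta u_j=\kappa\sqrt{p_jq_j}\,y_j$ with $\kappa>0$ and $\max_j|y_j|=|y_i|=1$. Put $e=\psi/\varrho+\psi/\|\delta u\|_\infty$. At the index $i$, \eqref{eq:im} and \eqref{eq:diff} give
\[ \Big|\sum_j\pi_jy_j\Big|\ge1-Ce,\qquad \pi_j=\frac{s_{ij}\sqrt{p_jq_j}}{\sqrt{(Sp)_i(Sq)_i}}\asymp\frac1N . \]
By the Cauchy--Schwarz inequality $\sum\pi_j\le1$. Hence $\av{|y-\zeta|^2}\le Ce$ for some $\zeta$ with $|\zeta|=1$.

Suppose $e$ is small, and choose $l$ with $|y_l-\zeta|\le C\sqrt e$. Both $\delta u_l$ and $(S\,\delta u)_l+d_l$ are positive multiples of $\zeta(1+O(\sqrt e))$. So $\arg(u_lm_l)=O(\sqrt e)$ modulo $2\pi$, by \eqref{eq:diff}. But $\arg u_l+\arg m_l\in[c\varrho,2\pi-c\varrho]$. In all cases, therefore, $e\ge c\varrho^2$. For small $c_K$ this is the claimed bound.

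Taking $u=m(z+h)$ and letting $h\to0$ gives $\|m'\|_\infty\le C\av{\Im m}^{-2}$. Also $|m_j'|\le\Im m_j/\Im z\le C\av{\Im m}/\Im z$. Hence $\|m'\|_\infty\le C(\Im z)^{-2/3}$, which implies the H\"older bound.
\end{proof}

By \eqref{eq:im}, (C) at $x=0$ and the H\"older bound, for $z$ near $0$,
\begin{equation}\label{eq:small}
 \|\Im m(z)\|_\infty\le C(N^{-1/4}+|z|^{1/3}).
\end{equation}

\subsection{A local law for the regularized weight}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Define
\[ \ell_r(x)=\log r-\int_{|x|/r}^1\chi(u)\frac{du}u,\qquad Y_r=\Tr\ell_r(H),\qquad d\PP_{\theta,r}=\frac{e^{\theta Y_r}}{\E e^{\theta Y_r}}\,d\PP . \]
Then $\ell_r(x)\ge\log|x|$, with equality for $|x|\ge r$, and $0\le\partial_r\ell_r(x)\le r^{-1}1_{|x|\le r}$. Throughout, $\theta$ is bounded and $N^{-C}\le r\le1$. An event holds \emph{with overwhelming probability} if it fails with probability $O(N^{-p})$ for every $p$.

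The function $\ell_r(x)-\log|x-ir|$ has total variation $O(1)$. If $V$ is Hermitian of rank at most two, then $|\det(1+VG(ir))|\le(1+\|V\|/r)^2$, and the same holds with $H$ and $H+V$ interchanged. By interlacing,
\begin{equation}\label{eq:rank}
 |Y_r(H+V)-Y_r(H)|\le C+2\log(1+\|V\|/r).
\end{equation}
Let $\mathcal F_k$ be generated by the entries outside row and column $k$. Apply \eqref{eq:rank} to the $k$th row and column of $W$. It shows that the conditional density of $\PP_{\theta,r}$ with respect to $\PP$, given $\mathcal F_k$, has conditional $L^2$ norm at most $N^C$. Hence, for every event $\mathcal A$,
\begin{equation}\label{eq:row}
 \PP_{\theta,r}(\mathcal A\mid\mathcal F_k)\le N^C\,\PP(\mathcal A\mid\mathcal F_k)^{1/2}.
\end{equation}
Thus the usual large deviation bounds for a single row \cite[Chapter 7]{EY} survive the weighting. For $\epsilon>0$ and any $\mathcal F_k$-measurable matrix $M$, with overwhelming probability under $\PP_{\theta,r}$,
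\begin{equation}\label{eq:LD}
 \max_j|w_{kj}|\le N^{-1/2+\epsilon},\qquad \Big|x_k^*Mx_k-\sum_{j\ne k}s_{kj}M_{jj}\Big|\le N^{-1+\epsilon}\|M\|_\HS .
\end{equation}

\begin{lemma}\label{lem:law}
Fix a small $\epsilon>0$. With overwhelming probability under $\PP_{\theta,r}$,
\begin{equation}\label{eq:law}
 |G_{jj}(i\sigma)|\asymp1\quad(1\le j\le N,\ N^{-1+\epsilon}\le\sigma\le1),\qquad \av{\Im G(iN^{-1/2})}\le N^{-1/20}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j=G_{jj}(i\sigma)$. The resolvent of $H^{(k)}$, padded by zeros, differs from $G$ by a rank-one matrix of norm $\|Ge_k\|^2/|G_{kk}|\le1/\sigma$. Also $\|G\|_\HS^2=N\av{\Im u}/\sigma$. The Schur complement formula and \eqref{eq:LD} show that $u$ solves the equation of Lemma~\ref{lem:stab} at $z=i\sigma$, with
\[ \|d\|_\infty\le N^{\epsilon/8}\Big(N^{-1/2}+\sqrt{\frac{\av{\Im u}}{N\sigma}}+\frac1{N\sigma}\Big). \]
By a polynomially fine grid, this holds for all $\sigma\in[N^{-1+\epsilon},1]$ at once. Wherever $u$ is bounded we get $\|d\|_\infty\le\psi:=N^{-\epsilon/4}$, and therefore $|u_j|\asymp1$.

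Let $K_0=\max(1,\sup_\sigma\|m(i\sigma)\|_\infty)$. At $\sigma=1$ we have $\|u\|_\infty\le1$. Suppose that $\|u\|_\infty=K_0+1$ somewhere in the range, and let $\sigma_0$ be the largest such point. Let $\sigma_1$ be the smallest $\sigma\in[\sigma_0,1]$ with $\av{\Im u}\ge\psi^{1/4}$, or $\sigma_1=1$ if there is none. By Lemma~\ref{lem:stab}, $\|u(\sigma_1)\|_\infty\le K_0+o(1)$.

On $[\sigma_0,\sigma_1)$ we use $\Im u_j=|u_j|^2(\sigma+(S\Im u)_j+\Im d_j)$. It gives first $\sigma\le C\psi^{1/4}$, and then $\Im u_j\le C\psi^{1/4}$. Since $|\partial_\sigma u_j|\le\Im u_j/\sigma$, we obtain $\|u(\sigma_0)-u(\sigma_1)\|_\infty\le C\psi^{1/4}\log N$. This is a contradiction, and the first claim follows.

At $\sigma=N^{-1/2}$ we have $\|d\|_\infty\le N^{-0.24}$. If $\av{\Im u}>N^{-1/20}$, Lemma~\ref{lem:stab} gives $\|u-m\|_\infty\le CN^{-0.14}$, contrary to \eqref{eq:small}.
\end{proof}

\subsection{Derivatives in one entry}

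Fix a sufficiently small $\delta>0$, and put
\[ \eta=N^{-1-\delta},\qquad \Lambda(H)=1+\max_j\big(|H-i\eta|^{-1}\big)_{jj}. \]
We have
\begin{equation}\label{eq:dyadic}
 \max_{j,l}|G_{jl}(i\sigma)|\le\max_j\big(|H-i\sigma|^{-1}\big)_{jj}\le C\max_j\sum_{n\ge0}\Im G_{jj}(i2^n\sigma).
\end{equation}
Since $\sigma\Im G_{jj}(i\sigma)$ increases with $\sigma$, Lemma~\ref{lem:law} shows that $\Lambda\le N^{2\delta}$ with overwhelming probability under $\PP_{\theta,r}$.

\begin{lemma}\label{lem:der}
Let $V$ be Hermitian and supported on the entries $(i,j),(j,i)$. Let $h\in C_c^\infty(\R)$, $\eta\le r\le1$ and $1\le n\le5$. Then the derivatives in the direction $V$ satisfy
\[ |\partial_V^n\Tr h(H/r)|+|\partial_V^nY_r|\le C(\log N)(\Lambda\|V\|)^n. \]
If $\Lambda(H)\|V\|\le c$, then $\Lambda(H+V)\le C\Lambda(H)\log N$.
\end{lemma}

\begin{proof}
For bounded $\zeta$ and real $\lambda$ we have $|\lambda-r\zeta|\ge c|\Im\zeta||\lambda-ir|$. Put $\Lambda_r=\max_j(|H-ir|^{-1})_{jj}$, so that $\Lambda_r\le\min(\Lambda,1/r)$. The entries of $G(r\zeta)$ and of $rG(r\zeta)^2$ are then bounded by $C\Lambda_r|\Im\zeta|^{-1}$ and $C\Lambda_r|\Im\zeta|^{-2}$, respectively.

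Now use $\partial_V^n\Tr G=(-1)^nn!\Tr G(VG)^n$ in the Helffer--Sj\"ostrand formula, with an almost analytic extension of $h$ of high order. This gives $|\partial_V^n\Tr h(H/r)|\le C(\Lambda_r\|V\|)^n$ for every $r\ge\eta$.

We have $\ell_r(x)-\ell_{2r}(x)=h_0(x/r)$ for a fixed $h_0\in C_c^\infty$, and $Y_{2^nr}$ is constant near $H$ for large $n$. Summing over the scales $2^nr$ gives the bound for $Y_r$. The last claim follows from the resolvent identity and \eqref{eq:dyadic}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $t=N^{-20\delta}$. We first prove the convergence under $\PP_{\alpha,\eta}$, and then remove the regularization.

\subsection{Insertion of a Gaussian component}\label{sec:lind}

Let $W^{\rm G}$ be a GUE matrix with entries of variance $1/N$. We construct an independent Wigner-type matrix $B$, with $\E B=A$ and bounded moments as in (A), such that the entries of
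\[ H'=B+\sqrt t\,W^{\rm G} \]
match those of $H$ in the following sense. After centring and multiplication by $\sqrt N$, the moments of order at most three agree, and the fourth moments agree up to $O(t)$.

View $\xi=\sqrt Nw_{ij}$ as a vector in $\R^2$ with covariance $\Gamma$, and let $J=(\Gamma-tI/2)^{1/2}\Gamma^{-1/2}=I+O(t)$. Choose a centred vector $\xi_1$ with bounded moments, covariance $\Gamma$, and third moment tensor
\[ t^{-1}\big((J^{-1})^{\otimes3}-(1-t)\big)\E\xi^{\otimes3}=O(1). \]
Such a vector exists. Indeed, a symmetric $3$-tensor on $\R^2$ is a combination of the cubes of four fixed vectors. Multiply these vectors by independent two-point variables with small variance and the required third moments, add them, and complete the covariance with a Gaussian. Let $\sqrt NB_{ij}$ have the law of $J\xi$ with probability $1-t$, and that of $J\xi_1$ with probability $t$. The diagonal entries are treated in the same way in one dimension.

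For $0\le h\in C_c^\infty(\R)$, put $\Xi(H)=\exp(\alpha Y_\eta(H)-\Tr h(LH))$. We claim that
\begin{equation}\label{eq:lind}
 \E\,\Xi(H)=\E\,\Xi(H')+o\big(\E e^{\alpha Y_\eta(H')}\big).
\end{equation}
Replace the entries one at a time. Two consecutive matrices have the form $H^\circ+V$ and $H^\circ+V'$, with $V,V'$ centred and independent of $H^\circ$. Section~\ref{sec:res} applies to both.

Let $\mathcal A=\{\Lambda(H^\circ)\le N^{3\delta}\}$. If $\mathcal A$ fails and $\|V\|\le N^{-1/4}$, then $\Lambda(H^\circ+V)>N^{2\delta}$ by Lemma~\ref{lem:der}. Together with \eqref{eq:rank}, this gives
\[ \E\big[e^{\alpha Y_\eta(H^\circ)};\mathcal A^c\big]\le C_pN^{-p}\,\E e^{\alpha Y_\eta(H^\circ+V)}\quad\text{for every }p. \]
By \eqref{eq:rank} and the moment bounds, both $\mathcal A^c$ and the events $\|V\|,\|V'\|>N^{-1/4}$ therefore contribute negligibly.

On the remaining event, expand $\Xi$ to fourth order in $V$. By Lemma~\ref{lem:der}, its $n$th derivative along the segment is at most $Ce^{\alpha Y_\eta(H^\circ)}(N^{4\delta}\|V\|)^n$ for $0\le n\le5$, and $Y_\eta$ changes by $o(1)$. So one replacement changes $\E\,\Xi$ by at most
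\[ C\big(tN^{-2+16\delta}+N^{-5/2+20\delta}\big)\E e^{\alpha Y_\eta(H^\circ+V)}\le CN^{-2-4\delta}\,\E e^{\alpha Y_\eta(H^\circ+V)}. \]
The case $h=0$ shows that all the normalizing constants agree up to a factor $1+o(1)$. Summing over the entries then proves \eqref{eq:lind}.

\subsection{The gap in the density of $B$}

Let $m^B$ solve \eqref{eq:dyson} with $S^B=(s_{ij}-t/N)$ in place of $S$. By uniqueness,
\[ m(z)=m^B(w(z)),\qquad w(z)=z+t\av{m(z)}. \]
Put $m_*=\Re m(0)$, $w_*=t\av{m_*}$ and $w_0=w_*-(tL/N)\Re Z(0)$.

\begin{lemma}\label{lem:gap}
There is $\gamma\asymp t^2$ such that $m^B$ extends to a bounded analytic function on $|w-w_*|<4\gamma$ that is real for real $w$. Locally uniformly in $\zeta\in\C$,
\begin{equation}\label{eq:X}
 X_N(\zeta):=L\big(w-t\av{m^B(w)}\big)\Big|_{w=w_0+tL\zeta/N}\longrightarrow-\zeta^3+\tau\zeta+\nu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, the real pair $(u,w)=(m_*,w_*)$ solves $1/u+w-a+S^Bu=0$ up to $O(N^{-1/4})$. Entrywise, $S^B\le(1-ct)S$. Use \eqref{eq:im} at $z=i/N$. In the norm $\max_j|u_j|/\Im m_j(i/N)$, it shows that $\diag(m_*^2)S^B$ has norm at most $1-c't$. So the derivative of the equation in $u$ has an inverse of norm $O(1/t)$ on $\ell^\infty$.

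The contraction principle now gives, for $|w-w_*|<4\gamma=c''t^2$, a unique solution $u(w)$ within distance $c'''t$ of $m_*$. It is analytic, and real for real $w$. By the H\"older bound, $u(w(z))=m(z)$ for all small $z\in\HH$. Hence $u$ extends $m^B$.

Put $Z_N(x)=\frac N{tL}(w(x/L)-w_0)$, so that $X_N(Z_N(x))=x$. By Lemma~\ref{lem:stab}, the functions $Z_N$ are equicontinuous on compact subsets of $\overline\HH$, and every limit is $O(1+|x|^{1/3})$. By (C), a limit has the same imaginary part as $Z$ on $\R$. It also has the same real part at $0$. Reflection and Liouville's theorem give $Z_N\to Z$.

Finally, $X_N$ is $O(L)$ on a disc of radius $ctN^{1/4}$. On compact sets it therefore differs from its cubic Taylor polynomial by $O(N^{-1/4}t^{-4})=o(1)$. Interpolation at four points $Z_N(x_j)$, together with \eqref{eq:cubic}, proves \eqref{eq:X}.
\end{proof}

In particular, the self-consistent density of $B$ vanishes on $(w_*-4\gamma,w_*+4\gamma)$.

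\subsection{Concentration under the weighted measure}

In this subsection $Y_r$ and $\PP_{\theta,r}$ refer to $H'$. Put $R=N^{-1/2+\delta}$. Let $\tilde\PP$ be $\PP$ conditioned on the event that all entries of $B-A$ and $\sqrt tW^{\rm G}$ have modulus at most $R$. The pairs of entries, indexed by $e=(i,j)$ with $i\le j$, remain independent under $\tilde\PP$. The conditioning event has overwhelming probability under every $\PP_{\theta,r}$; this follows from \eqref{eq:row}, with $\mathcal F_k$ generated by both matrices.

We use two inequalities from \cite[Theorems 6.6 and 6.7]{BLM}. Let $Y$ be a bounded function of independent variables, and let $Y^e$ not depend on the $e$th variable. With $\phi(x)=e^x-x-1$,
\begin{equation}\label{eq:LSI}
 \theta\,\E[Ye^{\theta Y}]-\E e^{\theta Y}\log\E e^{\theta Y}\le\sum_e\E\big[e^{\theta Y}\phi(-\theta(Y-Y^e))\big].
\end{equation}
If $Y^e$ is the infimum over the $e$th variable and $\sum_e(Y-Y^e)^2\le b$ everywhere, then
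\begin{equation}\label{eq:BLM}
 \PP(Y>\E Y+x)\le e^{-x^2/(2b)},\qquad x>0.
\end{equation}

\begin{lemma}\label{lem:transfer}
If $\tilde\PP(\mathcal B_N)\le\exp(-N^{0.47})$, then $\PP_{\alpha,\eta}(\mathcal B_N)\to0$.
\end{lemma}

\begin{proof}
Let $r=N^{-1/2}$ and $Y=Y_r$. Let $Y^e$ be the value of $Y$ when the random part of the entry $e$ is set to zero. Suppose that \eqref{eq:law} holds and $\Lambda\le N^{2\delta}$. Then
\[ \|\ell_r'(H')\|_\HS^2\le CN\av{\Im G(ir)}/r\le CN^{1.45}. \]
Taylor's formula and Lemma~\ref{lem:der} give $|Y-Y^e|\le1$ and
\[ \sum_e(Y-Y^e)^2\le CR^2N^{1.45}+CN^2R^4N^{10\delta}=o(N^{0.46}). \]
For $|\theta|\le2|\alpha|+1$, the event just assumed has overwhelming probability under $\tilde\PP$ weighted by $e^{\theta Y}$. Off this event, $|Y-Y^e|\le C\log N$ by \eqref{eq:rank}.

Let $\bar Y=\tilde\E Y$ and $\psi(\theta)=\log\tilde\E e^{\theta(Y-\bar Y)}$. Then \eqref{eq:LSI} gives $\theta\psi'-\psi\le\theta^2N^{0.46}$. Integrating $(\psi/\theta)'$, we get $\psi(\theta)\le\theta^2N^{0.46}$.

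On the event \eqref{eq:law} we also have
\[ 0\le Y-Y_\eta\le(\log N)\,\#\{j:|\lambda_j|\le r\}\le N^{0.46}. \]
This event has probability tending to $1$ under both $\tilde\PP$ and $\PP_{\alpha,\eta}$. Since $|Y-\bar Y|\le2N^{0.46}$ with $\tilde\PP$-probability tending to $1$, we obtain $\tilde\E e^{\alpha Y_\eta}\ge\exp(\alpha\bar Y-CN^{0.46})$. By the Cauchy--Schwarz inequality,
\[ \tilde\E\big[e^{\alpha Y_\eta};\ \mathcal B_N,\ \eqref{eq:law}\text{ holds}\big]\le\exp(\alpha\bar Y+CN^{0.46})\,\tilde\PP(\mathcal B_N)^{1/2}. \]
The ratio of these two quantities tends to zero.
\end{proof}

Call $B$ \emph{good} if $\dist(w_*,\spec B)\ge2\gamma$ and
\begin{equation}\label{eq:good}
 \big|\av{(B-w)^{-1}}-\av{m^B(w)}\big|\le3N^{-3/4}\qquad\text{for }|w-w_*|\le\gamma .
\end{equation}

\begin{lemma}\label{lem:good}
$\PP_{\alpha,\eta}(B\text{ is good})\to1$.
\end{lemma}

\begin{proof}
We use the following unweighted result \cite[Theorem 2.1 and Corollary 2.3]{EKS19}, which needs only the bounds on $A$ and on the moments. There is $\delta_0>0$ such that, with overwhelming $\PP$-probability, $\spec B$ lies within $N^{-\delta_0}$ of the support of the self-consistent density of $B$. Moreover, for each bounded $w\in\HH$ at distance at least $N^{-\delta_0}$ from that support, the left side of \eqref{eq:good} is at most $N^{-7/8}$ with overwhelming $\PP$-probability. We take $\delta$ so small that $\gamma\ge N^{-\delta_0}$.

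Let $\mathsf d=\min(\dist(w_*,\spec B)^2,1)$. Then $\tilde\E\,\mathsf d\ge8\gamma^2$. Let $u$ be a unit eigenvector for the eigenvalue nearest to $w_*$. After a change $V$ of the entry $(i,j)$, the new value of $\mathsf d$ is at most $\|(B+V-w_*)u\|^2$. So $\mathsf d$ increases by at most $CR|u_i||u_j|+CR^2(|u_i|^2+|u_j|^2)$. The squares of these bounds sum to $O(R^2+NR^4)$. Applying \eqref{eq:BLM} to $-\mathsf d$ gives
\[ \tilde\PP(\mathsf d<4\gamma^2)\le\exp(-c\gamma^4N^{1-4\delta}). \]

For $|w-w_*|\le\gamma$, choose a function $h_w$ equal to $(x-w)^{-1}$ for $|x-w_*|\ge2\gamma$, with $h_w,h_w',h_w''=O(\gamma^{-3})$. The quoted result gives $\tilde\E\Tr h_w(B)=N\av{m^B(w)}+O(N^{1/8})$. This extends from $w\in\HH$ to the whole disc by continuity and conjugation. We have
\[ |\Tr h_w(B+V)-\Tr h_w(B)-\Tr h_w'(B)V|\le\|h_w''\|_\infty\|V\|_\HS^2. \]
So \eqref{eq:BLM} applies to the real and imaginary parts of $\pm\Tr h_w(B)$, with $b=C(NR^2+N^2R^4)\gamma^{-6}$. A deviation of size $N^{1/4}$ thus has $\tilde\PP$-probability at most $4\exp(-c\gamma^6N^{1/2-4\delta})$.

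For small $\delta$, a union bound over a polynomially fine net of points $w$ gives $\tilde\PP(B\text{ is not good})\le\exp(-N^{0.47})$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{Convergence of the point process}

Fix any sequence of good matrices $B$, with eigenvalues $b_j$. Under the weight $|\det H'|^\alpha$, the Harish-Chandra--Itzykson--Zuber formula shows that the points $x_j=L\lambda_j(H')$ have the density \eqref{eq:gauss}, with
\[ v=tL^2/N,\qquad \mu=Lw_0,\qquad \beta_j=N(b_j-w_0)/(tL). \]
For $w=w_0+tL\zeta/N$, \eqref{eq:good} gives
\[ \frac{\Phi_N'}{\Phi_N}(\zeta)=L\big(w-t\av{(B-w)^{-1}}\big)=X_N(\zeta)+O(t). \]
Hence $\Phi_N\to\Phi$ by \eqref{eq:X}, and $k_N\to k$ by Theorem~\ref{thm:gauss}.

The weight $e^{\alpha Y_\eta}$ differs from $|\det H'|^\alpha$ by a factor $\prod_j(1+\chi_N(x_j))$. Here $\chi_N$ is supported in $|x|\le L\eta$, and
\[ \int|\chi_N(x)||x|^\alpha dx=O((L\eta)^{1+\alpha})\to0 . \]
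By Hadamard's inequality, the Fredholm series for the expectation of $\prod_j(1+\chi_N(x_j))e^{-h(x_j)}$ converges to the Laplace functional of the process $K_{\alpha,\tau,\nu}$. For $h=0$ it converges to $1$. The sequence $B$ was arbitrary, so the convergence is uniform over good $B$.

By Lemma~\ref{lem:good}, the conclusion of Theorem~\ref{thm:main} holds for $H'$ under $\PP_{\alpha,\eta}$. By \eqref{eq:lind}, it holds for $H$ under $\PP_{\alpha,\eta}$.

To remove the regularization we use an elementary fact. Suppose two weights are ordered, and agree on an event whose probability under the larger weight tends to $1$. Then the ratio of their integrals tends to $1$, and the two weighted measures are asymptotically equal in total variation.

Our two weights agree on $\Omega_\eta=\{\spec H\cap[-\eta,\eta]=\emptyset\}$. For $\alpha\ge0$ the larger one is $e^{\alpha Y_\eta}$. We have $\PP_{\alpha,\eta}(\Omega_\eta)\to1$, because $L\eta\to0$ and the limit process has no point at $0$. This proves Theorem~\ref{thm:main} for $\alpha\ge0$.

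For $\alpha<0$ the larger weight is $|\det H|^\alpha$. It remains to show that $\E|\det H|^\alpha<\infty$ and
\begin{equation}\label{eq:wegner}
 \PP_\alpha(\Omega_\eta)\to1 .
\end{equation}

\subsection{Negative exponents}

We need a small ball estimate. Its proof uses G\"otze's symmetrization \cite{Go}, and H\"older's inequality in the manner of \cite{RV}. It also uses the following result \cite[Theorem 1]{BC}. If $\mathsf M(X)$ denotes the supremum of the density of a planar random vector, then $\mathsf M(\sum X_j)^{-1}\ge e^{-1}\sum\mathsf M(X_j)^{-1}$ for independent $X_j$.

\begin{lemma}\label{lem:ball}
Let $\xi$ have independent complex coordinates with densities bounded by $C$. Let $M$ be Hermitian, with $\|M\|_\HS=1$, $\max_j\|Me_j\|\le1/4$ and $\sum_jM_{jj}^2\le1/2$. Then, for $r\le1/2$,
\[ \sup_b\PP(|\xi^*M\xi-b|\le r)\le C'r\log(1/r). \]
\end{lemma}

\begin{proof}
By averaging over partitions, we can split the indices into $I$ and $J$ so that $\|M_{IJ}\|_\HS^2\ge1/8$. Let $r_i$ be the norms of the nonzero rows of $M_{IJ}$, and let $p_i=\|M_{IJ}\|_\HS^2/r_i^2$. Then $p_i\ge2$ and $\sum1/p_i=1$.

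Put $\phi_i(y)=\E e^{i\Re(\bar\xi_iy)}$, and let $\xi'$ be an independent copy of $\xi$. The Cauchy--Schwarz inequality in $\xi_I$ gives
\[ \big|\E e^{iu\xi^*M\xi}\big|^2\le\E\prod_i|\phi_i(2ur_iy_i)|,\qquad y_i=r_i^{-1}\sum_{j\in J}M_{ij}(\xi_j-\xi_j'). \]
By \cite{BC}, each $y_i$ has a bounded density. Apply \cite{BC} and Plancherel's theorem to a sum of $\lfloor p_i/2\rfloor$ copies of $\xi_i$; this gives $\int_\C|\phi_i|^{p_i}\le C/p_i$. Hence
\[ \E|\phi_i(2ur_iy_i)|^{p_i}\le C/(u^2r_i^2p_i)\le C/u^2. \]
H\"older's inequality yields $|\E e^{iu\xi^*M\xi}|\le C/|u|$. Esseen's concentration inequality finishes the proof.
\end{proof}

\paragraph{Passage to a very small regularization.}
We have $\det H=Q_k\det H^{(k)}$, where $Q_k=H_{kk}-x_k^*(H^{(k)})^{-1}x_k$. Choose $p>1$ with $\alpha p>-1$. For $\xi=\sqrt Nw_{kk}$, the density and moment bounds give
\[ \E|\xi-b|^{\alpha p}\le C(1+|b|)^{\alpha p},\qquad \E|\xi-b|^\alpha\ge c(1+|b|)^\alpha,\qquad b\in\R. \]
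The first bound shows, by induction on the dimension, that $\E|\det H|^\alpha<\infty$. Together the two bounds show that, given all other entries, the conditional density of $\PP_\alpha$ with respect to $\PP$ is bounded in $L^p$.

Integrating over $w_{kk}$ alone under $\PP$, we find that $r\Im G_{kk}(ir)\in[0,1]$ has conditional mean $O(r\sqrt N)$. By H\"older's inequality and a sum over $k$,
\[ \PP_\alpha(\Omega_r^c)\le CN(r\sqrt N)^{1-1/p}. \]
This tends to zero for $r=N^{-C}$ with $C$ large. So $\PP_\alpha$ and $\PP_{\alpha,r}$ are asymptotically equal in total variation.

Fix $\epsilon>0$ much smaller than $\delta(1+\alpha)$, and write $M=M_k=N^{-1}(H^{(k)})^{-1}$. By \eqref{eq:LD} and Lemma~\ref{lem:law}, there is an event $\mathcal G$ with $\PP_\alpha(\mathcal G)\to1$ on which \eqref{eq:law} holds and, for every $k$,
\begin{equation}\label{eq:Mx}
 \|(H^{(k)})^{-1}x_k\|^2\le CN^{1+\epsilon}\|M\|_\HS^2\le CN^{1+\epsilon}\|M\|\Tr|M| .
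\end{equation}

\paragraph{Proof of \eqref{eq:wegner}.}
On $\mathcal G$, \eqref{eq:dyadic} gives $|G_{jl}(i\sigma)|\le C\log N$ for $N^{-1+\epsilon}\le\sigma\le1$. The diagonal entries $G_{jj}-G_{jk}G_{kj}/G_{kk}$ of the resolvent of $H^{(k)}$ are therefore $O(\log^2N)$ in this range. A dyadic decomposition of the spectral measures of $H^{(k)}$ gives
\begin{equation}\label{eq:Mjj}
 \max_j|M|_{jj}\le N^{-1+2\epsilon}(1+\|M\|).
\end{equation}

Suppose that $\mathcal G$ holds and $Hu=\lambda u$, with $\|u\|=1$ and $|\lambda|\le\eta$. By \eqref{eq:law}, $|u_j|^2\le CN^{-1+\epsilon}$ for all $j$. So at least $cN^{1-\epsilon}$ indices $k$ satisfy $|u_k|^2\ge1/(2N)$. Fix such a $k$.

If $\|M\|<N^{-5\epsilon}$, then \eqref{eq:Mx} and \eqref{eq:Mjj} give
\[ |u_k|^{-2}=1+\|(H^{(k)}-\lambda)^{-1}x_k\|^2\le1+4\|(H^{(k)})^{-1}x_k\|^2\le CN^{1-2\epsilon}, \]
which is impossible. Therefore
\begin{equation}\label{eq:tame}
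 \|M\|\ge N^{-5\epsilon},\qquad \max_j|M|_{jj}\le N^{-1+8\epsilon}\|M\| .
\end{equation}
Furthermore,
\[ Q_k^{-2}\big(1+\|(H^{(k)})^{-1}x_k\|^2\big)=\|H^{-1}e_k\|^2\ge|u_k|^2/\eta^2\ge N^{1+2\delta}/2. \]
By \eqref{eq:Mx} and \eqref{eq:tame}, it follows that $|Q_k|\le r_0\|M\|$, where $r_0=N^{-\delta+5\epsilon}$.

Condition \eqref{eq:tame} depends only on the minor. Since $\|Me_j\|^2\le\|M\|\,|M|_{jj}$, it implies the hypotheses of Lemma~\ref{lem:ball} for $M/\|M\|_\HS$. It also implies $\E[|Q_k|\mid\mathcal F_k]\le CN^{8\epsilon}\|M\|$. We use Lemma~\ref{lem:ball} on dyadic scales in the numerator below, and Jensen's inequality in the denominator. On \eqref{eq:tame} this gives
\[ \PP_\alpha\big(|Q_k|\le r_0\|M\|\mid\mathcal F_k\big)=\frac{\E[|Q_k|^\alpha;\,|Q_k|\le r_0\|M\|\mid\mathcal F_k]}{\E[|Q_k|^\alpha\mid\mathcal F_k]}\le CN^{8\epsilon}r_0^{1+\alpha}\log N . \]
On $\mathcal G\cap\Omega_\eta^c$, at least $cN^{1-\epsilon}$ indices satisfy both \eqref{eq:tame} and $|Q_k|\le r_0\|M\|$. Markov's inequality gives
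\[ \PP_\alpha(\mathcal G\cap\Omega_\eta^c)\le CN^{9\epsilon}r_0^{1+\alpha}\log N\to0 . \]
This proves \eqref{eq:wegner} and completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Proposition \ref{prop:WX} and Corollary \ref{cor:WX}}\label{sec:id}

\subsection{Proof of Proposition \ref{prop:WX}}

Let $\Psi=\Psi^{(1,\alpha,0,3/4,\tau/2)}$ be the solution of \cite[RH problem 2]{WX}, which exists by \cite[Proposition 1]{WX}. In the sector $\pi/8<\arg x<3\pi/8$, write its columns as
\[ \Psi=\big(e^{\alpha\pi i/3}x^{-2\alpha/3}\,\mathbf r,\ \ e^{-\alpha\pi i/3}x^{\alpha/3}\,\mathbf q,\ \ x^{\alpha/3}\,\mathbf q_3\big),\qquad \mathbf q=\mathbf q_2+\mathbf q_3 . \]
The jumps of $\Psi$ and its behaviour at $0$ say that $\mathbf q_2$ and $\mathbf q_3$ extend to entire functions. They also say that $\mathbf r$ is the restriction of a function analytic on $\C\setminus\R$, with $\mathbf r_+-\mathbf r_-=|x|^\alpha\mathbf q$ and $\mathbf r=O((1+|x|^\alpha)|\log|x||)$ at $0$.

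The matrix $(\mathbf r,\mathbf q_2,\mathbf q_3)$ has a constant nonzero determinant. Let $P_1,P_2,P_3$ be the rows of its inverse. Then $P_1$ is entire, and for $j=2,3$,
\begin{equation}\label{eq:Pjump}
 P_{j,+}-P_{j,-}=-|x|^\alpha P_1,\qquad P_j\mathbf q=1,\qquad P_1\mathbf q=0 .
\end{equation}
By \cite[Proposition 2]{WX}, for $x,y>0$,
\[ K^{(\mathrm{Pe},\alpha)}(y,x;\tau)=y^\alpha k^*(x,y),\qquad k^*(x,y)=\frac{P_1(x)\mathbf q(y)}{2\pi i(y-x)} . \]
Fix $y>0$. By Lemma~\ref{lem:rep} and Theorem~\ref{thm:solv}, it suffices to show that the transform $(f,g)$ of $k^*(\cdot,y)$ solves RH problem~\ref{rhp} with source $y$.

\paragraph{Growth of the rows.}
For large nonreal $x$, let $Z_1,Z_2,Z_3$ be the roots of $-Z^3+\tau Z=x$. They are asymptotic to the cube roots of $-x$ with $|\arg|$ in $(\pi/3,2\pi/3)$, $(0,\pi/3)$ and $(2\pi/3,\pi)$, respectively. Put $\Theta_j=\log\Phi(Z_j)-xZ_j$. Up to $O(1)$ these are the exponents in the asymptotic condition for $\Psi$, so row $j$ of $\Psi^{-1}$ is $O(|x|^{1/3}e^{\Re\Theta_j})$.

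Up to factors of modulus $|x|^{2\alpha/3}$, $|x|^{-\alpha/3}$ and $|x|^{-\alpha/3}$, the rows of $\Psi^{-1}$ are
\[ (P_1,P_2,P_3-P_2),\qquad(P_1,P_2,P_3),\qquad(P_1,P_2-P_3,P_3) \]
for $|\arg x|$ in $(\frac\pi8,\frac{3\pi}8)$, $(\frac{3\pi}8,\frac{5\pi}8)$ and $(\frac{5\pi}8,\frac{7\pi}8)$, respectively. In the sectors adjoining $\R_+$ and $\R_-$ only the first row changes, by a multiple of the second and of the third row, respectively.

For $|\arg x|\le3\pi/8$ we have $\Re\Theta_2\le\Re\Theta_3$, and for $|\arg x|\le\pi/8$ we have $\Re\Theta_2\le\Re\Theta_1+O(1)$. The same holds on the left with the indices $2$ and $3$ interchanged. Hence, in all directions,
\begin{equation}\label{eq:Pbound}
 |x^\alpha P_1(x)|\le C|x|^{(1+\alpha)/3}e^{\Re\Theta_1},\qquad |P_j(x)|\le C|x|^{(1+\alpha)/3}e^{\Re\Theta_j}\quad(j=2,3).
\end{equation}
In thin sectors around $\R$ we have $\Re\Theta_1\le-c|x|^{4/3}$. So $f$ and $g$ are entire of order at most $4$. Rotating the half-lines of integration gives condition (1) with $n=1$.

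\paragraph{Saddle point estimates.}
Let $z$ be large and put $x_0=-z^3+\tau z$. If $Z_j(x_0)=z$, then $\Theta_j(x)+zx$ has a critical point at $x_0$, with value $\log\Phi(z)$. Its second derivative at $x$ is $(3Z_j(x)^2-\tau)^{-1}$.

Suppose first that $17\pi/48\le\arg z\le31\pi/48$. Then $\Im x_0\asymp|z|^3$ and $Z_1(x_0)=z$. Move the line in \eqref{eq:shift} to $x_0+\R$. Along it, the second derivative of $\Re(\Theta_1+zx)$ is at most $-c|x|^{-2/3}$. By \eqref{eq:Pbound},
\begin{equation}\label{eq:s1}
 |f+e^{\alpha\pi i}g|\le C|z|^{\alpha-2}\cdot|z|\cdot|\Phi(z)|=C|z|^{\alpha-1}|\Phi(z)| .
\end{equation}
The conjugate sector is treated in the same way.

Suppose next that $|\arg z|\le\pi/8$. Then $x_1:=\Re x_0\asymp-|z|^3$ and $Z_2(x_0)=z$. On $(x_1,\infty)$, use \eqref{eq:Pjump} to write $|x|^\alpha k^*$ as the jump of $P_2(x)\mathbf q(y)/(2\pi i(x-y))$. Open the two boundary values onto the vertical line through $x_1$. This is allowed because $\Re\Theta_2\le-c|x|^{4/3}$ for large $x$ in the right half-plane. The pole at $y$ contributes $e^{yz}$, so
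\[ f+g-e^{yz}=\int_{-\infty}^{x_1}|x|^\alpha k^*(x,y)e^{zx}dx+\int_{x_1+i\R}\frac{P_2(x)\mathbf q(y)}{2\pi i(x-y)}e^{zx}dx . \]
Along the vertical line, the second derivative of $\Re(\Theta_2+zx)$ is at most $-c|x|^{-2/3}$. The second integral therefore obeys the bound in \eqref{eq:s1}.

The first integral is $O(e^{x_1\Re z})$. By the same concavity, $x_1\Re z+\Re\Theta_2(x_1)\le\log|\Phi(z)|$, and $\Re\Theta_2(x_1)\ge c|z|^4$. So the first integral is $O(e^{-c|z|^4}|\Phi(z)|)$. Thus $(f+g-e^{yz})/\Phi=O(|z|^{\alpha-1})$ for $|\arg z|\le\pi/8$. The sector $|\arg(-z)|\le\pi/8$ is treated with $P_3$.

\paragraph{The remaining directions.}
For $\pi/6\le\arg z\le17\pi/48$, the quotients in conditions (2) and (3) differ by $O(e^{-c|z|^4})$. So $(f+g-e^{yz})/\Phi$, which is entire of order at most $4$, is $O(|z|^{\alpha-1})$ on both rays $\arg z=\pi/8$ and $\arg z=17\pi/48$. The angle between them is $11\pi/48<\pi/4$. By the Phragm\'en--Lindel\"of principle, the bound holds in between. The other three quadrants are alike. This proves conditions (2) and (3), and hence $k^*=k$. \qed

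\subsection{Proof of Corollary \ref{cor:WX}}

Let $H=X/\sqrt N$ and $\hat a=a/\sqrt N$. Then $s_{ij}=1/N$ and $\sqrt N(\hat a^2-1)\to\tau$. With $w=z+\av m$, equation \eqref{eq:dyson} reads $m_j=(\pm\hat a-w)^{-1}$. Its imaginary part gives $\av{|m|^2}\le1$. Hence $|m_j|\le\sqrt2$, and (B) holds. Moreover
\[ z(\hat a^2-w^2)=(\hat a^2-1)w-w^3 . \]
Put $L=N^{3/4}$, $z=x/L$ and $w=N^{-1/4}\zeta$. The coefficients of the resulting cubic for $\zeta$ converge to those of \eqref{eq:cubic} with $\nu=0$. Therefore $N^{1/4}\av{m(x/L)}\to Z(x)$ for $x\in\HH$. The H\"older bound of Lemma~\ref{lem:stab}, which uses only (A) and (B), extends this to real $x$. So (C) holds with $\nu=0$. Since $LH=(2n)^{1/4}X$, the corollary follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:WX}. \qed

\end{document}
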